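\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,esint,a4wide}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\Mx}{\mathrm M}
\newcommand{\Wq}{\dot W^{1,q}}
\newcommand{\hG}{\hat\Gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Ran}{Ran}
\numberwithin{equation}{section}
\title{Sharp Conditions for the Convergence of the Method of Reflections for Suspensions in Stokes Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the method of reflections converges for rigid spheres with prescribed forces and torques in a Stokes flow. For spheres of arbitrary radii that stay disjoint after dilation by a factor $\theta$, it converges in $\dot H^1$ for all configurations if and only if $\theta$ exceeds an explicit algebraic number $\theta_c=1.367\ldots$. In $\Wq$, the optimal rate for large $\theta$ is of order $\max\{q,q'\}\theta^{-3}$. For comparable radii and any $\theta>1$, the rates in $\Wq$ and $\dot H^1$ differ by at most $C(\max\{q,q'\}-2)\phi$, where $\phi$ is the true volume fraction. For stationary mixing suspensions, the rate in $\dot H^1$ carries over to every $1<q<\infty$, at every volume fraction.
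\end{abstract}

\section{Introduction}

Let $B_i=B_{R_i}(X_i)$, $i\in I$, be a finite or countable nonempty family of disjoint open balls in $\R^3$, and let $K=\bigcup_iB_i$. We regard the balls as rigid inertialess particles in a fluid of unit viscosity. Given a force $f$, the velocity $v$ solves
\begin{equation}\label{eq:stokes}
\begin{gathered}
-\Delta v+\nabla p=f\ \text{ in }\R^3\setminus\overline K,\qquad \dv v=0\ \text{ in }\R^3,\qquad ev=0\ \text{ in }K,\\
\int_{\partial B_i}\sigma[v,p]n\cdot\varphi+\int_{B_i}f\cdot\varphi=0\quad\text{for all $i$ and all rigid motions }\varphi .
\end{gathered}
\end{equation}
Here $ev$ is the symmetric gradient, $\sigma[v,p]=2ev-p\,\mathrm{Id}$, and $n$ points out of $B_i$.

The method of reflections starts from the flow $u$ without particles and repeatedly subtracts the responses $Q_i$ of the individual particles:
\begin{equation}\label{eq:method}
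v_k=(1-\gamma L)^ku,\qquad L=\sum_iQ_i .
\end{equation}
The classical method is the case $\gamma=1$. For $0<\gamma<1$ it is called relaxed. We call the configuration \emph{$\theta$-separated} if the balls $\theta B_i:=B_{\theta R_i}(X_i)$ are disjoint.

\subsection{Applications and results of previous works}

The method reduces \eqref{eq:stokes} to one-particle problems. This has made it a standard tool for sedimentation \cite{Hof18,Li26} and for the effective viscosity \cite{NS20,HW20,GH20}. Luke \cite{Luk89} proved that its sequential version always converges for finitely many particles; see also \cite{LLS21}. The parallel version \eqref{eq:method} is more delicate. It was written in terms of orthogonal projections in \cite{HV18} for Dirichlet conditions, for which divergence has been observed numerically \cite{IB01}.

The closest earlier work is that of H\"ofer \cite{Hof21}. He showed that the relaxed method converges in $\dot H^1$ for small $\gamma$. His main theorem \cite[Theorem 2.5]{Hof21} concerns $\gamma=1$ and the parameter
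\[
\phi_0=\frac{\sup_iR_i^3}{\inf_{i\ne j}|X_i-X_j|^3}.
\]
It states that for $1<q<\infty$ and $\phi_0$ below an unspecified threshold depending on $q$,
\begin{equation}\label{eq:hoefer}
\|v_k-v\|_{\Wq}\le C_q(C_q\phi_0)^k\|eu\|_{L^q(K)} .
\end{equation}
One close pair, or a wide spread of radii, makes $\phi_0$ large however dilute the suspension is. The extension to more general configurations, in particular random ones, is posed as an open problem in \cite{Hof21}. The later work \cite{Li26} still assumes a large minimal distance, and \cite{DG26} avoids the series because it fails for close particles. For random suspensions, Duerinckx and Gloria \cite{DG22} proved annealed $L^q$ estimates for the solution of \eqref{eq:stokes} without dilution. Their estimates do not concern the iterates \eqref{eq:method}.

\subsection{Outline of the main results}

We improve \eqref{eq:hoefer} in four ways. Write $\bar q=\max\{q,q'\}$.
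\begin{itemize}
\item For $q=2$ we find the exact separation needed for convergence (Theorem \ref{th:threshold}).
\item For general $q$ we replace $C_q\phi_0$ by $C\bar q\theta^{-3}$, with arbitrary radii (Theorem \ref{th:poly}). This is optimal up to the constant $C$ (Theorem \ref{th:optimal}).
\item For comparable radii and any $\theta>1$, the dependence on $q$ enters only through the true volume fraction (Theorem \ref{th:volume}).
\item For random suspensions no smallness is needed, for any $q$ (Theorem \ref{th:random}).
\end{itemize}

Several ideas are borrowed. Bounds obtained by surrounding each particle with a shell go back to \cite{Has62,KRM67}. Bruno \cite{Bru91} used shells to locate the spectrum in the conductivity problem. Our extremal configuration is a hierarchical composite in the spirit of \cite{Has62,Mil85}. The comparison of dipole sums with singular integrals comes from \cite{HW20,GH20,Hof21}. The example for large $q$ is modelled on that of Meyers \cite{Mey63}. The random case follows the principle of large-scale Calder\'on--Zygmund theory \cite{AL91,AD16,DO20,DG22}, which we apply to the resolvent of $L$. This leads to a problem with complex nonlocal coefficients, for which we give a direct proof.

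Section \ref{sec:results} contains the statements. The Hilbert space case is treated in Section \ref{sec:H1}, the deterministic estimates in $\Wq$ in Section \ref{sec:Lq}, their optimality in Section \ref{sec:optimal}, and random suspensions in Section \ref{sec:random}.

\section{Setting and main results}\label{sec:results}

\subsection{Weak formulation and the method in terms of orthogonal projections}

Let $\Wq_\sigma$ be the homogeneous Sobolev space of divergence free fields on $\R^3$. We use the norm $\|w\|_{\Wq}=\|ew\|_{L^q}$, which is equivalent to the usual one by Korn's inequality, and the pairing $(v,w)=\int ev:ew$. For $q=2$ we write $\dot H^1_\sigma$ and $\|w\|$. Set $W_q=\{w\in\Wq_\sigma:ew=0\text{ in }K\}$. If $f\in\dot W^{-1,q}$, then $u\in\Wq_\sigma$, and every element of this space arises in this way. The weak form of \eqref{eq:stokes} is
\begin{equation}\label{eq:weak}
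v\in W_q,\qquad (v-u,\varphi)=0\quad\text{for all }\varphi\in W_{q'} .
\end{equation}
For $q=2$ its solution is $Pu$, where $P$ is the orthogonal projection onto $W_2$. The operator $Q_i$ is the orthogonal projection onto the complement of $\{w\in\dot H^1_\sigma:ew=0\text{ in }B_i\}$.

We use two known facts about one particle. By \cite[Proposition 5.1]{Hof21},
\begin{equation}\label{eq:single}
\|Q_iw\|_{\Wq}\le C_q\|ew\|_{L^q(B_i)} .
\end{equation}
By \cite[Lemma 4.6]{NS20}, for $\theta>1$ and $w\in\dot H^1_\sigma$ there is $\varphi_i\in\dot H^1_\sigma$ with
\begin{equation}\label{eq:ext}
\operatorname{supp}\varphi_i\subset\theta B_i,\qquad e\varphi_i=ew\ \text{ in }B_i,\qquad\|\varphi_i\|\le C_\theta\|ew\|_{L^2(B_i)} .
\end{equation}

The operator $L$ is symmetric and bounded on every $\Wq_\sigma$; see \eqref{eq:Lbound}. For $\gamma>0$ we define the rate of the method as
\[
\rho_q=\rho_q(\gamma)=\limsup_{k\to\infty}\|L(1-\gamma L)^k\|_{\Wq\to\Wq}^{1/k}.
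\]
By duality and the Riesz--Thorin theorem, $\rho_q=\rho_{q'}$ and $\log\rho_q$ is convex in $1/q$. In particular $\rho_q\ge\rho_2$. Let $\lambda_-$ and $\lambda_+$ be the bottom and the top of the spectrum of $L$ on $W_2^\perp$. We show in Section \ref{sec:one} that for $\theta>1$
\begin{equation}\label{eq:spec}
0<c_\theta\le\lambda_-\le1\le\lambda_+\le5,\qquad\text{so that}\qquad\rho_2=\max_\pm|1-\gamma\lambda_\pm|\ge|1-\gamma| .
\end{equation}

If $\rho_q<1$, then $(1-\gamma L)^k$ converges geometrically in operator norm to the continuous extension of $P$, and $v=\lim v_k$ solves \eqref{eq:weak}. It is the only solution. Indeed, let $w$ solve \eqref{eq:weak} with $u=0$, and let $v'$ be the limit associated with $u'\in\dot W^{1,q'}_\sigma$. Then $(w,u')=(w,v')=0$.

Constants denoted by $C$ or $c$ are universal unless we say otherwise.

\subsection{Main results for deterministic configurations}

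\begin{thm}\label{th:threshold}
The polynomial
\[
\mathsf p(s)=38-225s^3+336s^5-200s^7+48s^{10}
\]
has exactly one zero $s_c$ in $(0,1)$. Let $\theta_c=1/s_c=1.367\ldots$.
\begin{enumerate}
\item[(i)] If $\theta>\theta_c$, there is $\rho(\theta)<1$ such that $\|(1-L)^k-P\|_{\dot H^1\to\dot H^1}\le\rho(\theta)^k$ for all $k$ and all $\theta$-separated configurations.
\item[(ii)] There is a bounded $\theta_c$-separated configuration for which $2$ is an eigenvalue of $L$. For every $\theta<\theta_c$ there is a finite $\theta$-separated configuration with $\|L\|>2$.
\end{enumerate}
Thus the unrelaxed method converges in $\dot H^1$ for all $\theta$-separated configurations and all data if and only if $\theta>\theta_c$.
\end{thm}

Every configuration is $\theta$-separated with $\theta^{-3}=8\phi_0$. Hence (i) applies whenever $\phi_0\le0.048$, and the next theorem contains \eqref{eq:hoefer}.

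\begin{thm}\label{th:poly}
There is a universal constant $C$ such that the following holds. Let $1<q<\infty$, and let the configuration be $\theta$-separated with $C\bar q\theta^{-3}\le\frac12$. Then \eqref{eq:weak} has a unique solution for every $u\in\Wq_\sigma$, and
\[
\|(1-L)^ku-v\|_{\Wq}\le C_q\,(C\bar q\,\theta^{-3})^k\,\|eu\|_{L^q(K)}\qquad\text{for all }k\ge0 .
\]
\end{thm}

To allow close particles, we introduce the volume fraction
\[
\phi=\limsup_{r\to\infty}\phi_r,\qquad\phi_r=\sup_{x\in\R^3}\frac{|K\cap B_r(x)|}{|B_r|}.
\]

\begin{thm}\label{th:volume}
Let the configuration be $\theta$-separated for some $\theta>1$, and let $0<\inf R_i\le\sup R_i<\infty$. Then, for all $\gamma>0$ and $1<q<\infty$,
\[
\rho_2\le\rho_q\le\rho_2+C\gamma(\bar q-2)\phi ,
\]
where $C$ is universal.
\end{thm}

For $\gamma=\frac13$, \eqref{eq:spec} gives $\rho_2=1-\lambda_-/3$. The relaxed method therefore converges in $\Wq$ as soon as $C(\bar q-2)\phi<c_\theta$. By Theorem \ref{th:threshold}, so does the unrelaxed method if $\theta>\theta_c$ and $C(\bar q-2)\phi<1-\rho(\theta)$. Neither the factor $\bar q$ nor the condition $\theta>1$ can be removed.

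\begin{thm}\label{th:optimal}
\begin{enumerate}
\item[(i)] There is a universal constant $C_0$ such that for every $d\ge C_0$ there is a configuration of unit balls with centres in $d\mathbb Z^3$ for which
\[
\rho_q(1)\ge\bar q\,d^{-3}/C_0\qquad\text{for all }1<q<\infty,
\]
and for which $P$ is unbounded in $\Wq$ whenever $\bar q\,d^{-3}\ge C_0$.
\item[(ii)] In the last case, and also for two touching unit balls and any $q\ne2$, there is for every $\gamma>0$ a datum $u\in\Wq_\sigma$ such that $(v_k)$ is unbounded in $\Wq$.
\end{enumerate}
\end{thm}

In (i), the quantities $\phi$, $\phi_0$ and $\theta^{-3}$ are all of order $d^{-3}$.

\subsection{Main result for random configurations}

Now let the configuration be a stationary marked point process. A \emph{local observable} is a bounded measurable function $F$ of the particles with centres in some fixed bounded set. We write $F(x)$ for its value on the configuration translated by $-x$. We assume that for every local observable, every $\eta>0$ and every $p<\infty$,
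\begin{equation}\label{eq:mix}
\mathbb P\Big(\Big|\fint_{B_r(0)}F(x)\,dx-\E F\Big|>\eta\Big)=O(r^{-p})\qquad\text{as }r\to\infty .
\end{equation}
By Hoeffding's inequality this holds under a finite range of dependence, for instance for Mat\'ern hard-core processes. It also holds for periodic configurations with a uniformly random shift. It implies ergodicity, so $\lambda_\pm$ and $\rho_2$ are deterministic.

\begin{thm}\label{th:random}
Assume \eqref{eq:mix}, and that almost surely the configuration is $\theta$-separated with $\theta>1$ and has radii in a fixed compact subset of $(0,\infty)$. Let $\rho_2(\gamma)<\rho<1$ and $1<q<\infty$. Then for every deterministic $u\in\Wq_\sigma$, problem \eqref{eq:weak} has almost surely a unique solution $v$, and
\[
\E\big[\|v_k-v\|_{\Wq}^q\big]^{1/q}\le C\rho^k\|u\|_{\Wq},
\]
where $C$ depends on $q,\gamma,\rho$ and the law of the configuration. In particular $v_k\to v$ almost surely. This applies to $\gamma=1$ if $\theta>\theta_c$, and to every $\gamma<\frac25$ for all $\theta>1$.

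Moreover, $\lambda_+\ge1+\frac32\,\mathbb P(0\in K)$. Hence the unrelaxed method diverges in $\dot H^1$ at volume fractions above $\frac23$.
\end{thm}

\begin{rem}
The extremal configurations in Theorem \ref{th:threshold} use many different radii, and we do not determine the threshold for equal radii. The last statement, applied to the face-centred cubic lattice, places it between $1.035$ and $\theta_c$. We also do not treat random suspensions without a uniform lower bound on the gaps.
\end{rem}

\section{Proof of Theorem \ref{th:threshold}}\label{sec:H1}

\subsection{One particle}\label{sec:one}

Let $\mathcal S$ be the space of traceless symmetric matrices. Let $\Gamma$ be the orthogonal projection of $L^2(\R^3;\mathcal S)$ onto $\{ew:w\in\dot H^1_\sigma\}$. We identify $w$ with $ew$ when convenient. The symbol of $\Gamma$ is the rank two projection
\[
\hG(\xi)S=\nu\otimes S\nu+S\nu\otimes\nu-2(\nu\cdot S\nu)\,\nu\otimes\nu,\qquad\nu=\xi/|\xi| .
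\]
Away from the origin, the kernel $\mathcal K$ of $\Gamma$ consists of second derivatives of the Oseen tensor. It is even, biharmonic, homogeneous of degree $-3$, and has mean zero on spheres. By the Calder\'on--Zygmund theorem \cite[Chapter II]{Ste70}, $\|\Gamma\|_{L^q\to L^q}\le C\bar q$.

Let $B$ be the unit ball and $r=|x|$. For a homogeneous harmonic polynomial $p$ of degree $n\ge1$, put $\tilde p=r^{-2n-1}p$. The following continuous fields, which we call \emph{modes}, solve the Stokes equations away from $\partial B$:
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c|c}
&r<1&r>1&\alpha^{\rm in}&\alpha^{\rm out}\\\hline
\mathsf t_n&x\times\nabla p&x\times\nabla\tilde p&n-1&n+2\\
\mathsf a_n&\nabla p&r^{1-2n}\nabla p-\frac{n(2n-1)}{2(n+1)}(r^2-1)\nabla\tilde p&2(n-1)&\frac{2n^2+1}{n+1}\\
\mathsf c_n&r^{2n+3}\nabla\tilde p+\frac{(n+1)(2n+3)}{2n}(r^2-1)\nabla p&\nabla\tilde p&\frac{2n^2+4n+3}{n}&2(n+2)
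\end{array}
\]
These are combinations of Lamb's solutions; compare \cite{DLL19} for the Lam\'e system. The pressure $\pi$ equals $\frac{n(4n^2-1)}{n+1}\tilde p$ for $\mathsf a_n$ outside and $\frac{(n+1)(2n+1)(2n+3)}np$ for $\mathsf c_n$ inside, and it vanishes otherwise. The identity
\[
\sigma[y,\pi]x=(x\cdot\nabla)y+\nabla(x\cdot y)-y-\pi x
\]
shows that the normal stress of a mode $y$ on $\partial B$ is $\alpha^{\rm in}y$ from inside and $-\alpha^{\rm out}y$ from outside. Hence, for $\varphi\in\dot H^1_\sigma$,
\begin{equation}\label{eq:green}
2\int_Bey:e\varphi=\alpha^{\rm in}\int_{\partial B}y\cdot\varphi,\qquad2\int_{\R^3\setminus B}ey:e\varphi=\alpha^{\rm out}\int_{\partial B}y\cdot\varphi .
\end{equation}
In particular $\Gamma(\1_Bey)=\kappa\,ey$ with $\kappa=\alpha^{\rm in}/(\alpha^{\rm in}+\alpha^{\rm out})$.

Let $p$ run through orthogonal bases. The traces of the modes are then the vector spherical harmonics, and they form an orthogonal basis of the fields on $\partial B$ with zero flux. By \eqref{eq:green}, $\dot H^1_\sigma$ is the orthogonal sum of the modes, the fields supported in $\overline B$, and the fields vanishing in $B$. The modes $\mathsf t_1$ and $\mathsf a_1$ are rigid in $B$. For all others $\kappa\ge\frac15$. The range of the projection $Q$ associated with $B$ is therefore spanned by these other modes and the fields supported in $\overline B$.

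Let $E_B=\{\1_Bew:w\in\dot H^1_\sigma\}$, a closed subspace of $L^2$. Define $Z_B$ on $E_B$ as $\kappa^{-1}$ on $\1_Bey$ for each nonrigid mode $y$, and as the identity on the strains of fields supported in $\overline B$. Extend it by zero to $E_B^\perp$. Then
\[
eQw=\Gamma Z_Bew,\qquad1\le Z_B\le5\ \text{ on }E_B,\qquad Z_B(S\1_B)=\tfrac52S\1_B\ \text{ for }S\in\mathcal S .
\]
Translation and dilation give the same objects for every ball.

Put $E=\bigoplus_iE_{B_i}$, $Z=\bigoplus_iZ_{B_i}$ and $D=Z^{1/2}$, and let $\Pi$ be the orthogonal projection onto $E$. Then $eLw=\Gamma Zew$, so $\|L\|\le5$. Let $\theta>1$ and $h\in E$. Summing the fields from \eqref{eq:ext} gives $\varphi$ with $e\varphi=h$ in $K$, and
\[
\|h\|_{L^2}^2=\int\Gamma h:e\varphi\le C_\theta\|\Gamma h\|_{L^2}\|h\|_{L^2}.
\]
Thus $\Gamma D\colon E\to W_2^\perp$ is bounded below. Its range is dense, so it is an isomorphism. Since $L=(\Gamma D)(\Gamma D)^*$, the restriction of $L$ to $W_2^\perp$ is unitarily equivalent to $D\Gamma D$ on $E$. This gives $\lambda_-\ge c_\theta$ and
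\begin{equation}\label{eq:gram}
\lambda_-\Pi\le D\Gamma D\le\lambda_+\Pi .
\end{equation}
Fields supported in one particle are eigenfunctions of $L$ with eigenvalue $1$. This proves \eqref{eq:spec}.

\subsection{The upper bound}

Let $s=1/\theta\in(0,1)$. For $y\in\Ran Q$ put $\tau_y=Z_{\theta B}ey$. Then $\Gamma\tau_y=ey$. Since $\Gamma$ annihilates $L^2(\theta B)\ominus E_{\theta B}$ and is injective on $E_{\theta B}$, the field $\tau_y$ has the least norm among all fields supported in $\theta B$ with this property. Expand $y$ in the modes $y_\iota$ of $\theta B$ and a remainder supported in $\overline{\theta B}$. Then
\[
\|\tau_y\|_{L^2}^2=\|y\|^2+\mathcal F_s(y),\qquad\mathcal F_s(y)=\sum_\iota\frac{\alpha^{\rm out}_\iota}{\alpha^{\rm in}_\iota}\|y_\iota\|^2 .
\]
By minimality, $\mathcal F_s(y)$ is nondecreasing in $s$. Since $(w,y)=\int_{\theta B}ew:\tau_y$, we have
\begin{equation}\label{eq:cell}
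\|Qw\|^2\le(1+\|\mathcal F_s\|)\int_{\theta B}|ew|^2,\qquad\text{hence}\qquad\|L\|\le1+\|\mathcal F_s\|
\end{equation}
for every $\theta$-separated configuration.

The form $\mathcal F_s$ depends only on the trace on $\partial(\theta B)$. From now on, normalize the modes of both balls to have norm one. Dilating a field from $B$ to $\theta B$ without changing its values multiplies its squared norm by $\theta$. Moreover $\int_{\partial B}|\nabla\tilde p|^2=\frac{n+1}n\int_{\partial B}|\nabla p|^2$. By the table and \eqref{eq:green}, the modes of $B$ therefore coincide outside $\theta B$ with the following combinations of modes of $\theta B$:
\begin{gather*}
\mathsf t_n\mapsto s^{n+1/2}\mathsf t_n,\qquad\mathsf c_n\mapsto s^{n+3/2}\mathsf c_n,\qquad\mathsf a_n\mapsto s^{n-1/2}(\mathsf a_n-b_n\mathsf c_n),\\
b_n=\tfrac12(1-s^2)\sqrt{(2n-1)(2n+3)} .
\end{gather*}
So $\mathcal F_s$ is block diagonal. We have $\mathcal F_s(\mathsf c_1)=\frac23s^5$ and, for $n\ge2$, $\mathcal F_s(\mathsf t_n)=\frac{n+2}{n-1}s^{2n+1}$ and
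\begin{equation}\label{eq:block}
\mathcal F_s(a\,\mathsf a_n+c\,\mathsf c_n)=s^{2n-1}\Big[\frac{2n^2+1}{2(n^2-1)}\,a^2+\frac{2n(n+2)}{2n^2+4n+3}\,(b_na-s^2c)^2\Big].
\end{equation}

At $s=\frac34$ the one-dimensional blocks are at most $4s^5<0.95$. For $n\ge3$, the trace of \eqref{eq:block} at $s=\frac34$ is at most $s^{2n-1}(\frac{19}{16}+s^4+b_n^2)$. This is less than $0.87$ for $n=3$, and it decreases in $n$ because $b_{n+1}^2/b_n^2\le\frac{77}{45}<s^{-2}$. By monotonicity, all these blocks are at most $0.95$ for every $s\le\frac34$.

The remaining block is \eqref{eq:block} with $n=2$. Its trace and determinant are
\[
s^3\Big[\frac32+\frac{84}{19}(1-s^2)^2+\frac{16}{19}s^4\Big]\qquad\text{and}\qquad\frac{24}{19}s^{10}.
\]
Its eigenvalues $\mu'(s)\le\mu(s)$ thus satisfy $38(1-\mu)(1-\mu')=\mathsf p(s)$. Moreover $\mu'\le\frac{16}{19}s^7<1$, and $\mu$ is nondecreasing. Since $\mathsf p(0.731)>0>\mathsf p(0.7315)$, the polynomial has exactly one zero $s_c\in(0,1)$, and $\mu(s)-1$ has the sign of $s-s_c$. Now \eqref{eq:cell} gives
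\begin{equation}\label{eq:upper}
\|L\|\le1+\max\{\mu(1/\theta),\,0.95\}\qquad\text{for }\theta\ge\tfrac43 .
\end{equation}
Together with \eqref{eq:spec}, this proves (i).

\subsection{The extremal configuration}

Fix $s\in[s_c,\frac34]$, $\theta=1/s$ and $\mu=\mu(s)\ge1$. The optimizer of \eqref{eq:cell} is not affine on $\partial(\theta B)$, so copies of it cannot simply be fitted together. The next lemma shows that inserting one copy into a uniform strain nevertheless lowers the energy outside the shell.

\begin{lem}\label{lem:insert}
There are $\delta>0$, $T>\theta$ and a linear map $\mathcal S\ni S\mapsto\zeta_S\in\dot H^1_\sigma$ with the following properties. The field $\zeta_S$ is compactly supported in $TB$ and smooth outside $\overline{\theta B}$. The field $Y_S=Sx+\zeta_S$ satisfies, for $S\neq0$,
\[
\|QY_S\|^2\ge(1+\mu)\int_{\theta B}|eY_S|^2>0,\qquad\int_{TB\setminus\theta B}|eY_S|^2\le(1-2\delta)\,|TB|\,|S|^2 .
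\]
\end{lem}

\begin{proof}
Take $p=\frac12x\cdot Sx$, and let $y=a\,\mathsf a_2+c\,\mathsf c_2$ be an eigenvector of \eqref{eq:block} for $\mu$. The eigenvalue equation for $c$ gives $a\neq0$ and
\[
b_2a-s^2c=\frac{b_2a}{1-\frac{16}{19}s^7/\mu}.
\]
Let $Y$ be the field on $\theta B$ obtained from $y$ by multiplying each $y_\iota$ by $\kappa_\iota^{-1}$, so that $eY=\tau_y$. Then
\[
\|QY\|\ge\frac{(Y,y)}{\|y\|}=\frac{\|\tau_y\|_{L^2}^2}{\|y\|}=(1+\mu)^{1/2}\|eY\|_{L^2(\theta B)} .
\]
We have $\kappa=\frac25$ for $\mathsf a_2$ and $\kappa=\frac{19}{35}$ for $\mathsf c_2$. The trace of $Y$ is therefore a multiple of that of $\mathsf a_2-\varrho\,\mathsf c_2$, where
\[
\varrho=\frac{14}{19}\cdot\frac{b_2}{1-\frac{16}{19}s^7/\mu}.
\]
Since $0.73\le s\le\frac34$, we have $\frac{16}{19}s^7\le\frac18$ and $b_2^2\le1.15$. Thus
\begin{equation}\label{eq:lucky}
\varrho^2\le1.15\,(16/19)^2<7/8 .
\end{equation}

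Normalize $Y$ so that the $\mathsf a_2$-part of its trace is $Sx$. The mode equal to $Sx$ in $\theta B$ has squared norm $\frac52|\theta B||S|^2$. Let $\zeta=Y-Sx$ in $\theta B$, and extend $\zeta$ by the $\mathsf c_2$-mode with the same trace. Then
\[
\int_{\R^3\setminus\theta B}|e\zeta|^2=\frac{16}{35}\,\varrho^2\cdot\frac52|\theta B||S|^2=\frac87\,\varrho^2\,|\theta B||S|^2 .
\]
By orthogonality of the traces, $\int_{\theta B}e\zeta=0$. Cutting off a vector potential of $\zeta$ far away gives $\zeta_S$, with an arbitrarily small change in the exterior energy. As $\zeta_S$ has compact support, $e\zeta_S$ also has mean zero outside $\theta B$. Hence
\[
\int_{TB\setminus\theta B}|eY_S|^2=|TB||S|^2-|\theta B||S|^2+\int_{\R^3\setminus\theta B}|e\zeta_S|^2,
\]
and \eqref{eq:lucky} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:threshold}(ii)]
We construct fields $w_n\in\dot H^1_\sigma$, supported in a fixed ball, and increasing finite families of particles whose closed shells $\overline{\theta B_i}$ are disjoint. In each $\theta B_i$, the field $w_n$ will be a rigid motion plus a translated and dilated copy of some $Y_S$. It will be smooth in the complement $O_n$ of the closed shells. Put $\mathcal E_n=\int_{O_n}|ew_n|^2$. We start with the single particle $B$ and a compactly supported cut-off $w_0$ of $Y_S$, $S\ne0$.

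Given $w_n$ with $\mathcal E_n>0$, choose a compact subset of $O_n$ and, by Vitali's theorem, finitely many disjoint small closed balls $\overline{B_{Tr}(x_0)}$ in it that carry at least $\frac34\mathcal E_n$. In each of them we make two changes. First we modify $w_n$, by cutting off a vector potential of its Taylor remainder, so that it equals its affine Taylor polynomial in $B_{\theta r}(x_0)$. This changes the gradient by $O(r)$, uniformly on the compact set. Then we add $r\zeta_S((\cdot-x_0)/r)$ with $S=ew_n(x_0)$, and we declare $B_r(x_0)$ a new particle. If the radii are small enough, Lemma \ref{lem:insert} gives
\[
\mathcal E_{n+1}\le(1-\delta)\mathcal E_n,\qquad\|w_{n+1}-w_n\|^2\le C_s\,\mathcal E_n .
\]
If $\mathcal E_n=0$, we stop.

Thus $w_n\to w$ in $\dot H^1_\sigma$. Earlier shells are never changed, so $w\neq0$, and $ew=0$ almost everywhere outside $\bigcup_i\theta B_i$. Consequently
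\[
(Lw,w)=\sum_i\|Q_iw\|^2\ge(1+\mu)\|w\|^2 .
\]
For $s=s_c$, \eqref{eq:upper} gives $\|L\|\le2$, and so $Lw=2w$. For $s_c<s\le\frac34$ we get $(Lw,w)>2\|w\|^2$, and this persists for a finite subfamily. That subfamily is also $\theta'$-separated for every $\theta'\le\theta$.
\end{proof}

\section{Proofs of Theorems \ref{th:poly} and \ref{th:volume}}\label{sec:Lq}

By density, it suffices to prove the estimates for data in $\dot H^1_\sigma\cap\Wq_\sigma$.

By \eqref{eq:single}, $|(Q_iw,\varphi)|=|(Q_iw,Q_i\varphi)|\le C_q\|ew\|_{L^q(B_i)}\|e\varphi\|_{L^{q'}(B_i)}$. The Hahn--Banach theorem gives $\tau_i$ supported in $B_i$ with
\begin{equation}\label{eq:tau}
eQ_iw=\Gamma\tau_i,\qquad\|\tau_i\|_{L^q}\le C_q\|ew\|_{L^q(B_i)} .
\end{equation}
Summing over $i$, we obtain for any disjoint balls
\begin{equation}\label{eq:Lbound}
\|Lw\|_{\Wq}\le C_q\|ew\|_{L^q(K)} .
\end{equation}
It is therefore enough to estimate $\1_Kev_k$. On $E$ we write $\1_K\Gamma Z=1+N$, so that
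\[
Nh=\sum_{j\ne i}\Gamma Z_{B_j}h\quad\text{in }B_i .
\]
With $h_0=\1_Keu$ and $A=1-\gamma-\gamma N$, we have $\1_Kev_k=A^kh_0$ and
\begin{equation}\label{eq:duhamel}
A^k=(1-\gamma)^k-\gamma\sum_{n=0}^{k-1}(1-\gamma)^{k-1-n}NA^n .
\end{equation}
We use the norms
\[
\|h\|_{q,p}=\Big(\sum_i|B_i|\Big(\fint_{B_i}|h|^p\Big)^{q/p}\Big)^{1/q},\qquad1\le p\le\infty .
\]
They increase with $p$, and $\|h\|_{q,q}=\|h\|_{L^q(K)}$.

Fix a radial $\chi\in C_c^\infty(B)$ with $\int\chi=1$ and $\int|x|^2\chi=0$, and let $\chi_r=r^{-3}\chi(\cdot/r)$. The spherical means of a biharmonic function are affine in the squared radius. Hence $\chi_r*F(x)=F(x)$ whenever $F$ is biharmonic in $B_r(x)$.

\subsection{Proof of Theorem \ref{th:poly}}

\begin{lem}\label{lem:N}
For every $\theta$-separated configuration with $\theta>1$ and every $h\in E$,
\[
\|Nh\|_{q,\infty}\le(\theta-1)^{-3}\min\big\{C\bar q\,\|h\|_{q,2},\ C_q\|h\|_{L^q}\big\}.
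\]
\end{lem}

\begin{proof}
Let $\tau_j$ be either $Z_{B_j}h$ or the field from \eqref{eq:tau}, and let $\tau=\sum_j\tau_j$. Then $\|\tau\|_{q,1}$ is bounded by $5\|h\|_{q,2}$ or by $C_q\|h\|_{L^q}$, respectively. Put $r_j=\frac12(\theta-1)R_j$ and $\tilde\tau_j=\chi_{r_j}*\tau_j$. The fields $\tilde\tau_j$ are supported in the disjoint balls $\theta B_j$, and $\Gamma\tilde\tau_j=\Gamma\tau_j$ outside $\theta B_j$. By Young's inequality, $\tilde\tau=\sum_j\tilde\tau_j$ satisfies
\[
\|\tilde\tau\|_{L^q}\le C(\theta-1)^{-3/q'}\|\tau\|_{q,1}.
\]
The field $\Gamma\tilde\tau-\Gamma\tilde\tau_i$ is biharmonic in $\theta B_i$ and equals $Nh$ in $B_i$. Convolving it with $\chi_{r_i}$, we find
\[
|B_i|^{1/q}\sup_{B_i}|Nh|\le C(\theta-1)^{-3/q}\big(\|\Gamma\tilde\tau\|_{L^q(\theta B_i)}+\|\Gamma\tilde\tau_i\|_{L^q}\big).
\]
Take the $\ell^q$ norm in $i$ and use $\|\Gamma\|_{L^q\to L^q}\le C\bar q$.
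\end{proof}

\begin{proof}[Proof of Theorem \ref{th:poly}]
We may assume $\theta\ge2$. For $\gamma=1$ we have $A=-N$. We apply the second bound of Lemma \ref{lem:N} once and the first bound $k-1$ times. This gives
\[
\|A^kh_0\|_{L^q}\le C_q(C\bar q\theta^{-3})^k\|h_0\|_{L^q}.
\]
Since $v_{k+1}-v_k=-Lv_k$, the theorem follows from \eqref{eq:Lbound} by summing a geometric series.
\end{proof}

\subsection{Proof of Theorem \ref{th:volume}}

We split the interaction at a large distance $r$. The near part has finite range and so, asymptotically, its powers grow no faster in $L^q$ than in $L^2$. The far part sees only the volume fraction.

\begin{proof}[Proof of Theorem \ref{th:volume}]
Let $q\ge2$. For $\ell>0$, let $X_\ell$ be the space with norm $(\sum_\square\|g\|_{L^2(\square)}^q)^{1/q}$, where the sum runs over a grid of cubes of side $\ell$. All these norms are equivalent. On fields supported in $K$, they are also equivalent to $\|\cdot\|_{q,2}$, by the assumption on the radii. We say that an operator has range $\ell$ if it enlarges supports by at most $\ell$. The norm of such an operator on $X_\ell$ is at most $27$ times its norm on $L^2$.

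Let $\Gamma^{\rm far}_r=\chi_r*\Gamma(\chi_r*\cdot)$. As $\mathcal K$ is biharmonic, $\Gamma-\Gamma_r^{\rm far}$ has range $2r$. Convolution with $\chi$ maps $X_1$ to $L^q$ and $L^q$ to $X_1$ with universal bounds. Thus $\|\Gamma\|_{X_1\to X_1}\le Cq$, and by scaling the same holds on every $X_\ell$.

Fix $r\ge2\sup R_i$. By the Cauchy--Schwarz inequality, $g\mapsto\chi_r*Dg$ has norm at most $C\phi_r^{1/2}$ on $L^2$. It has range $2r$, and so does its adjoint. Therefore $G=D\Gamma_r^{\rm far}D$ satisfies
\[
\|G\|_{L^2\to L^2}\le C\phi_r,\qquad\|G\|_{X_\ell\to X_\ell}\le Cq\,\phi_r\quad\text{for }\ell\ge2r .
\]
Write $A':=\Pi-\gamma D\Gamma D=A_1-\gamma G$. The operator $A_1$ has range $4r$. By \eqref{eq:gram}, its norm on $L^2$ is at most $\rho':=\rho_2+C\gamma\phi_r$. Given $n$, let $\ell=4nr$. Then $\|A_1^k\|_{X_\ell\to X_\ell}\le27\rho'^{\,k}$ for $k\le n$. Expanding $(A_1-\gamma G)^n$ according to the number of factors $G$ yields
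\[
\|A'^{\,n}\|_{X_\ell\to X_\ell}\le27\,(\rho'+27\,C\gamma q\,\phi_r)^n .
\]
The spectral radius of $A'$ on $X_\ell$ does not depend on $\ell$. Letting $n\to\infty$ and then $r\to\infty$, we see that it is at most $\rho_2+C\gamma q\phi$.

On $E$ we have $DA=A'D$. The same bound therefore holds for the growth rate of $A^k$ in $\|\cdot\|_{q,2}$. Now $\|h_0\|_{q,2}\le\|h_0\|_{L^q}$ and $|1-\gamma|\le\rho_2$. So \eqref{eq:duhamel}, Lemma \ref{lem:N} and \eqref{eq:Lbound} give $\rho_q\le\rho_2+C\gamma q\phi$.

This is the claim for $q\ge4$. For $2\le q\le4$, log-convexity gives $\rho_q\le(1-t)\rho_2+t\rho_4$ with $t=2(q-2)/q\le q-2$. The case $q<2$ follows from $\rho_q=\rho_{q'}$.
\end{proof}

\section{Proof of Theorem \ref{th:optimal}}\label{sec:optimal}

\begin{proof}[Proof of (i)]
By duality we may assume $q\ge2$.

\emph{Step 1: The configuration.}
Let $S_0=\operatorname{diag}(-1,-1,2)/\sqrt6$ and $\psi(x)=-S_0:\mathcal K(x)S_0$. This function has mean zero on spheres. It is not identically zero, because $|\hG(\xi)S_0|$ is not constant. We place unit balls at the points $X\in d\mathbb Z^3$ with $\psi(X)>0$ and $|X|\ge2^{j_0}d$. Let $I_j=\{i:2^j\le|X_i|/d<2^{j+1}\}$ for $j\ge j_0$. By convergence of Riemann sums, we can choose a universal $j_0$ such that
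\begin{equation}\label{eq:riemann}
c\,d^{-3}\le\sum_{i\in I_j}\int_{B_i}\psi\le Cd^{-3}\qquad\text{for all }j\ge j_0 .
\end{equation}
The configuration is invariant under the signed permutations that preserve the third axis. The only elements of $\mathcal S$ fixed by this group are the multiples of $S_0$.

By Lemma \ref{lem:N}, $\rho_2(1)\le\|N\|_{L^2\to L^2}\le Cd^{-3}$. For a lower bound, fix $\xi\in\mathbb Z^3$ with $\psi(\xi)>0$ and take two particles with $X_i-X_j=d\xi$. Testing $\Pi-D\Gamma D$ with $S_0\1_{B_i}$ and $S_0\1_{B_j}$ gives $\rho_2(1)\ge cd^{-3}$ for large $d$.

We shall prove, for a large universal $C_1$, that
\begin{equation}\label{eq:claim}
T_z:=\sum_{k\ge0}z^{-k-1}L(1-L)^k\ \text{ is unbounded in $\Wq$ if }\ C_1d^{-3}\le z\le q\,d^{-3}/C_1 .
\end{equation}
The series converges on $\dot H^1_\sigma$ for these $z$. Claim \eqref{eq:claim} gives $\rho_q(1)\ge qd^{-3}/C_1$ for $q\ge C_1^2$. For smaller $q$ we use $\rho_q\ge\rho_2$. Since $T_1=1-P$, it also gives the statement on $P$.

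\emph{Step 2: The strain in a dyadic shell.}
Put $\beta=d^{-3}/z\le1/C_1$. Let $u_*\in C_c^\infty$ be divergence free, equivariant under the above group, and equal to $S_0x$ in $4B$. For $n\ge j_0$ let $u_n=2^nd\,u_*(\cdot/(2^nd))$. Then
\[
eT_zu_n=z^{-1}\Gamma Zh,\qquad\text{where}\quad h+z^{-1}Nh=\1_Keu_n .
\]
Define $t_j$, $T_j$, $p_j$ and $s_j$ by
\begin{gather*}
t_j^2=8^{-j}\sum_{i\in I_j}\|h\|^2_{L^2(B_i)},\qquad T_j=\sup_m2^{-|m-j|/2}t_m,\\
p_jS_0=-z^{-1}\sum_{i\in I_j}(\Gamma Z_{B_i}h)(0),\qquad s_j=1+\sum_{m\ge j}p_m .
\end{gather*}
The number $p_j$ exists by symmetry, and $|p_j|\le C\beta t_j$. Since $\|h\|_{L^2}\le2\|eu_n\|_{L^2(K)}$, we have $t_m\le C8^{(n-m)/2}$. In particular $T_j<\infty$ and $|s_{n+1}-1|\le C\beta$.

Let $j\le n$. On the particles of $I_j$ we have $h=S_0-z^{-1}Nh$. We split $-z^{-1}Nh$ according to the shell $m$ of the emitting particle.
\begin{itemize}
\item A shell $m\ge j+2$ contributes $p_mS_0+O(\beta2^{j-m}t_m)$, by the bound on $\nabla\mathcal K$.
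\item A shell $m\le j-2$ contributes $O(\beta8^{m-j}t_m)$.
\item The shells with $|m-j|\le1$ contribute $O(\beta T_j)$ in mean square, by the bound on $\|N\|$.
\end{itemize}
As also $|p_j|+|p_{j+1}|\le C\beta T_j$, we obtain
\begin{equation}\label{eq:shell}
\Big(8^{-j}\sum_{i\in I_j}\|h-s_jS_0\|_{L^2(B_i)}^2\Big)^{1/2}\le C\beta T_j\qquad\text{for }j\le n .
\end{equation}

\emph{Step 3: Amplification.}
For $j,m\le n$ we have $T_m\le2^{|m-j|/2}T_j$ and $|s_m-s_j|\le C\beta2^{|m-j|/2}T_j$. So \eqref{eq:shell} gives $2^{-|m-j|/2}t_m\le C|s_j|+C\beta T_j$. For $m>n$ we have $t_m\le C$. For small $\beta$ it follows that $T_j\le C(1+|s_j|)$.

We insert \eqref{eq:shell} into the definition of $p_j$, and use $Z(S_0\1_{B_i})=\frac52S_0\1_{B_i}$ and \eqref{eq:riemann}. This yields
\[
s_j-s_{j+1}=p_j=\beta_js_j+O\big(\beta^2(1+|s_j|)\big),\qquad c\beta\le\beta_j\le C\beta .
\]
If $\beta$ is small and $s_{j+1}\ge\frac12$, this implies $s_j\ge(1+\frac c2\beta)s_{j+1}$. Hence $s_{j_0}\ge\frac12(1+\frac c2\beta)^{n-j_0}$.

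The field $eT_zu_n$ is biharmonic in $B$ and equals $(1-s_{j_0})S_0$ at the origin. Therefore $\|T_zu_n\|_{\Wq}\ge c(s_{j_0}-1)$, whereas $\|u_n\|_{\Wq}\le C(2^nd)^{3/q}$. Since $q\beta\ge C_1$, we have $8^{1/q}<1+\frac c2\beta$ if $C_1$ is large. Letting $n\to\infty$ proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of (ii)]
Suppose that $(v_k)$ is bounded for every $u$. By the uniform boundedness principle, duality and interpolation, $1-\gamma L$ is power bounded for the exponents $q$, $q'$ and $2$. By the mean ergodic theorem, its Ces\`aro means converge strongly on $\Wq_\sigma$ and $\dot W^{1,q'}_\sigma$ to bounded extensions of $P$. In the situation of (i) this is a contradiction.

For the balls $B_1(\pm e_3)$ we may assume $q<2$. The extension of $P$ fixes $W_q$ and maps into the closure of $W_2\cap W_q$. So $W_2\cap W_q$ is dense in $W_q$. For $w\in W_q$, let $J(w)$ be the difference at the origin of the two rigid motions of $w$. This is a continuous functional. It vanishes on $W_2$: otherwise integration along vertical segments in the gap would give
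\[
\int|\partial_3w|^2\ge c\,|J(w)|^2\int_{|x'|<\eps}|x'|^{-2}\,dx'=\infty .
\]
On the other hand, let $\chi_0$ be smooth, equal to $0$ below $-\frac12$ and to $1$ above $\frac12$. Let $\eta\in C_c^\infty$ equal $1$ near both balls, and set
\[
w=\curl\big(\eta\,x_3\,\chi_0(x_3/|x|^2)\,e_2\big).
\]
Then $w=-e_1$ in the upper ball and $w=0$ in the lower one. Near the origin, $w$ is bounded, and $\nabla w$ is supported in $\{|x_3|\le|x|^2/2\}$ and bounded by $C|x|^{-2}$. Hence $w\in W_q$ for $q<2$, and $J(w)\neq0$. This contradicts density.
\end{proof}

\section{Proof of Theorem \ref{th:random}}\label{sec:random}

We may assume $R_i\le1$ and $\theta\le2$. In this section all spaces are complexified, and constants may depend on the law of the configuration. Put $\Sigma=\{0\}\cup[\lambda_-,\lambda_+]$. For $z\notin\Sigma$ let $U_z=(z-L)^{-1}\Gamma$. Thus $h=U_zg$ is the unique solution of
\begin{equation}\label{eq:res}
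h\in\Ran\Gamma,\qquad\Gamma(ah-g)=0,\qquad a:=z-Z .
\end{equation}
We prove weighted estimates for $U_z$ by homogenization, and then integrate over $z$. The operator $a$ need not be coercive. We use only that \eqref{eq:res} is solvable in $L^2$.

\subsection{The homogenized problem}

We identify $L^2(\Omega;\mathcal S)$ with the space of square integrable stationary fields. The operators $Z$, $D$ and $\Pi$ act separately on each particle, and so they act on this space. Using the spectral resolution of the translation group, let $\Gamma_0$ be the multiplier equal to $\hG(\xi)$ for $\xi\ne0$ and to $0$ at $\xi=0$. For a unit vector $\nu$, let $\Gamma_\nu=\Gamma_0+\hG(\nu)\E$. These are orthogonal projections.

\begin{lem}\label{lem:stat}
For $\nu=0$ and for all unit vectors $\nu$, we have $\lambda_-\Pi\le D\Gamma_\nu D\le\lambda_+\Pi$ on $L^2(\Omega;\mathcal S)$. In particular, the spectrum of $\Gamma_\nu Z\Gamma_\nu$ is contained in $\Sigma$.
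\end{lem}

\begin{proof}
Let $\zeta\in C_c^\infty$ with $\|\zeta\|_{L^2}=1$, and let $\zeta_r=r^{-3/2}\zeta(\cdot/r)$. For a stationary field $F$, the spectral representation and dominated convergence give
\[
\lim_{r\to\infty}\E\|\Gamma(\zeta_rF)\|_{L^2}^2=\E|\Gamma_0F|^2+\|\Gamma(\zeta\,\E F)\|_{L^2}^2 .
\]
The commutators of $D$ and $\Pi$ with $\zeta_r$, applied to $F$, are $O(1/r)$ in $L^2(\Omega\times\R^3)$. Testing \eqref{eq:gram} with $\zeta_rF$ therefore shows that
\[
\lambda_-\E|\Pi F|^2\le\E|\Gamma_0DF|^2+\|\Gamma(\zeta\,\E DF)\|_{L^2}^2\le\lambda_+\E|\Pi F|^2 .
\]
Replace $\zeta$ by $e^{it\nu\cdot x}\zeta$ and let $t\to\infty$. This proves the claim for $|\nu|=1$. For $\nu=0$ it suffices to consider real $F$. If $\nu$ is an eigenvector of the matrix $\E DF$, then $\hG(\nu)\E DF=0$, so this case follows from the previous one.
\end{proof}

This already gives the last statement of Theorem \ref{th:random}. Let $\phi=\mathbb P(0\in K)$, $F=S\1_K$ and $S=(\nu\otimes\nu'+\nu'\otimes\nu)/\sqrt2$ with $\nu,\nu'$ orthonormal. Then $DF=\sqrt{5/2}\,F$ and $\hG(\nu)S=S$, so
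\[
\tfrac52\big(\E|\Gamma_0F|^2+\phi^2\big)\le\lambda_+\phi .
\]
Average over all rotations of $(\nu,\nu')$. Since $\hG$ has rank two and $\mathcal S$ is irreducible of dimension five, the average of $\E|\Gamma_0F|^2$ is $\frac25\phi(1-\phi)$. Thus $\lambda_+\ge1+\frac32\phi$.

Now fix $z\notin\Sigma$. By Lemma \ref{lem:stat}, for every $S\in\mathcal S$ there is a unique $\Psi_S\in\Ran\Gamma_0$ with $\Gamma_0a^*(S+\Psi_S)=0$. Define a linear map $\bar a$ on $\mathcal S$ by $\bar a^*S=\E[a^*(S+\Psi_S)]$. If $S\in\Ran\hG(\nu)$ and $\hG(\nu)\bar a^*S=0$, then $\Gamma_\nu a^*(S+\Psi_S)=0$, and the lemma gives $S=0$. So $\hG\bar a\hG$ is invertible on $\Ran\hG$. Let $T$ be the multiplier with symbol $(\hG\bar a\hG)^{-1}\hG$. This symbol is smooth away from the origin and homogeneous of degree zero, and
\begin{equation}\label{eq:T}
\Gamma T=T=T\Gamma,\qquad T\bar a\Gamma=\Gamma=\Gamma\bar aT .
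\end{equation}

Let $\mathcal D_1$ and $\mathcal D_2$ be the fourth order differential operators with symbols $|\xi|^4\hG(\xi)$ and $|\xi|^4(1-\hG(\xi))$. They map $C_c^\infty$ into $\Ran\Gamma$ and $\ker\Gamma$, respectively. Call a stationary field \emph{regular} if it is a finite sum of convolutions of local observables with functions in $C_c^\infty$. Local observables are dense in $L^2(\Omega)$. By the spectral theorem, the images of the regular fields under $\mathcal D_1$ and $\mathcal D_2$ are therefore dense in $\Ran\Gamma_0$ and $\Ran(1-\Gamma_0-\E)$, respectively. So we can choose regular fields $\psi_S,\psi_S'$ that make
\begin{equation}\label{eq:Xi}
\Xi_S:=a^*(S+\mathcal D_1\psi_S)-\bar a^*S-\mathcal D_2\psi'_S
\end{equation}
as small as we like in $L^2(\Omega)$. We write $|\Xi|^2=\sum_S|\Xi_S|^2$, where $S$ runs through an orthonormal basis.

\subsection{A weighted estimate for the resolvent}

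Let $\Mx$ be the Hardy--Littlewood maximal operator. We use that $\Mx$ and $T$ are bounded on $L^2(\omega)$ for Muckenhoupt weights $\omega\in A_2$, with norms controlled by $[\omega]_{A_2}$ \cite[Chapter V]{Ste93}. Recall that $[\omega^{\pm1}]_{A_2}\le[\omega]_{A_1}$. Given a $1$-Lipschitz function $\ell\ge8$, we call a weight $\omega$ \emph{$(\ell,\Lambda)$-admissible} if $[\omega]_{A_1}\le\Lambda$ and $|\nabla\log\omega|\le3/\ell$.

\begin{prop}\label{pro:weight}
Let $z_0\notin\Sigma$ and $\Lambda\ge1$. There are a constant $C$, a neighbourhood of $z_0$, and a stationary $1$-Lipschitz field $\ell\ge8$ with finite moments of all orders such that, almost surely,
\[
\int|U_zg|^2\omega^{\pm1}\le C\int|g|^2\omega^{\pm1}
\]
for all $z$ in that neighbourhood, all $g\in L^2$ and all $(\ell,\Lambda)$-admissible $\omega$.
\end{prop}

\begin{proof}
The weights $\min\{\max\{\omega,1/n\},n\}$ are $(\ell,\Lambda+1)$-admissible. By Fatou's lemma we may therefore assume that $V=\omega^{\pm1/2}$ is bounded above and below. By a Neumann series it suffices to treat $z=z_0$. In this proof $\|\cdot\|$ is the norm of $L^2(\R^3)$. Constants $C$ depend only on $z$, $\Lambda$ and the law. Constants $C'$ may also depend on a parameter $\eps\in(0,\frac1{20})$ and on the fields $\psi_S,\psi_S'$, but not on the number $\ell_0\geq8$ introduced next.

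\emph{Step 1: The scale $\ell$.}
Choose $\psi_S,\psi_S'$ such that $\E|\Xi|^2\le c\eps^5$, with $c$ small. Define
\[
\ell(x)=\max\Big\{\ell_0,\ \sup\Big\{r-|x-y|:\fint_{B_r(y)}|\Xi|^2>\eps^5\Big\}\Big\}.
\]
If $\ell(0)>t\ge\ell_0$, then $\fint_{B_r(0)}|\Xi|^2>\eps^5/64$ for some dyadic $r>t$. Apply \eqref{eq:mix} to the local observable $\int_B|\Xi|^2$ and sum over $r$. This shows that $\ell$ has all moments. It is stationary and $1$-Lipschitz, and $\fint_{B_{2\ell(x)}(x)}|\Xi|^2\le\eps^5$ for all $x$.

Partition $\R^3$ into the maximal dyadic cubes $\square$ whose side satisfies $\ell_\square\le\eps\inf_\square\ell$. Then $\eps\ell/4\le\ell_\square\le\eps\ell$ on $\square$, and the cubes $3\square$ have bounded overlap. Write $[f]_\square=(\fint_\square|f|^2)^{1/2}$, and let $\langle f\rangle$ be the function equal to $\fint_\square f$ on each $\square$. We have $[\Xi]_\square\le C\eps$.

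\emph{Step 2: Reduction to a commutator.}
Let $h=U_zg$, $j=ah-g\in\ker\Gamma$ and $F=\bar ah-j$. By \eqref{eq:T}, $h=TF$. Since $Z$ acts on balls of radius at most one,
\begin{equation}\label{eq:local}
\|[a,V]h\|\le C\ell_0^{-1}\|Vh\|,\qquad\|VF\|\le C\|Vh\|+\|Vg\| .
\end{equation}
Put $h'=T(VF)=Vh-[V,T]F$. Then $h'\in\Ran\Gamma$ and $\Gamma\bar ah'=\Gamma(VF)$. Consequently
\[
\Gamma ah'=\Gamma\big([a,V]h-(a-\bar a)[V,T]F+Vg\big).
\]
As $U_z$ is bounded on $L^2$, we obtain
\begin{equation}\label{eq:step2}
\|Vh\|\le C\big(\|[V,T]F\|+\ell_0^{-1}\|Vh\|+\|Vg\|\big).
\end{equation}

\emph{Step 3: The commutator is small on oscillating fields.}
We claim that
\begin{equation}\label{eq:step3}
\|[V,T]F\|\le C\|V\langle F\rangle\|+C\eps|\log\eps|\,\|VF\| .
\end{equation}
The weighted bound for $T$ controls $[V,T]\langle F\rangle$. Write $f=F-\langle F\rangle=\sum_\square f_\square$. Let $y_\square$ be the centre of $\square$, and let $V_\square=V(y_\square)$. Then
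\[
|V(x)-V_\square|\le C\eps V_\square\,|x-y_\square|/\ell_\square\qquad\text{if }|x-y_\square|\le\ell(y_\square)/2 .
\]
In the identity
\[
[V,T]f=\sum_\square(V-V_\square)Tf_\square-T\sum_\square(V-V_\square)f_\square ,
\]
the second sum has norm at most $C\eps\|Vf\|$. By bounded overlap, so does the first sum when each term is restricted to $3\square$.

Outside $3\square$ we have $|Tf_\square(x)|\le C\ell_\square|x-y_\square|^{-4}\|f_\square\|_{L^1}$, because $f_\square$ has mean zero. Let $\varphi\in L^2$. We split the following integral at $|x-y_\square|=\ell(y_\square)/2$ and sum over dyadic annuli. For every $y\in\square$ this gives
\[
\int_{\R^3\setminus3\square}|V-V_\square|\frac{\ell_\square}{|x-y_\square|^4}\,|\varphi|\,dx\le C\eps|\log\eps|\,\big(V\Mx\varphi+\Mx(V\varphi)\big)(y).
\]
The pairing of the remaining terms with $\varphi$ is therefore at most
\[
C\eps|\log\eps|\,\|Vf\|\big(\|\Mx\varphi\|+\|V^{-1}\Mx(V\varphi)\|\big)\le C\eps|\log\eps|\,\|Vf\|\,\|\varphi\| .
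\]
Since $\|Vf\|\le C\|VF\|$, this proves \eqref{eq:step3}.

\emph{Step 4: The averages of $F$ are small.}
Take $\ell_0$ so large that $\eps^2\ell_\square\ge2$. Let $\zeta\in C_c^\infty(\square;[0,1])$ vanish within distance $\eps^2\ell_\square$ of $\partial\square$ and equal $1$ beyond twice that distance, with $|\nabla^k\zeta|\le C_k(\eps^2\ell_\square)^{-k}$. Put $\Phi=\zeta S+\mathcal D_1(\zeta\psi_S)$. We have $j\perp\mathcal D_1(\zeta\psi_S)$ and $h\perp\mathcal D_2(\zeta\psi_S')$. Hence
\[
(F,\zeta S)_{L^2}=\big(h,\ \zeta\bar a^*S+\mathcal D_2(\zeta\psi_S')-a^*\Phi\big)_{L^2}+(g,\Phi)_{L^2}.
\]
The field paired with $h$ is supported in $\square$. By \eqref{eq:Xi}, it equals $-\zeta\Xi_S$ up to commutators with $\zeta$, which are at most $C'/\ell_0$ in the norm $[\cdot]_\square$. Moreover $|\Phi|\le C'$ and $|\fint_\square(1-\zeta)F|\le C\eps[F]_\square$. Thus
\[
\Big|\fint_\square F\Big|\le C\eps[F]_\square+(C\eps+C'/\ell_0)[h]_\square+C'[g]_\square .
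\]
We square this, multiply by $V_\square^2|\square|$ and sum over $\square$. Combining the result with \eqref{eq:local}, \eqref{eq:step2} and \eqref{eq:step3}, we arrive at
\[
\|Vh\|\le\big(C\eps|\log\eps|+C'/\ell_0\big)\|Vh\|+C'\|Vg\| .
\]
Choosing first $\eps$ and then $\ell_0$ finishes the proof.
\end{proof}

\subsection{From weights to moments}

Let $\Mx_\ell f(x)=\sup_{r\ge\ell(x)}\fint_{B_r(x)}|f|$. The next lemma is a variant of the Coifman--Rochberg construction.

\begin{lem}\label{lem:CR}
If $0<\delta<1$ and $\Mx_\ell f$ is finite and not zero, then $(\Mx_\ell f)^\delta$ is $(\ell,\Lambda)$-admissible, with $\Lambda$ depending only on $\delta$.
\end{lem}

\begin{proof}
Since $\ell$ is $1$-Lipschitz, $\Mx_\ell f(x)\le(1+|x-x'|/\ell(x))^3\,\Mx_\ell f(x')$ for all $x,x'$. This gives the gradient bound. It also gives the $A_1$ condition on balls $B'=B_t(x_0)$ with $t\le\ell(x_0)/2$. For larger $t$ we have $\ell\le3t$ on $B'$. Hence
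\[
\Mx_\ell f\le\Mx(f\1_{4B'})+C\inf_{B'}\Mx_\ell f\ \text{ on }B',\qquad\fint_{4B'}|f|\le C\inf_{B'}\Mx_\ell f .
\]
Kolmogorov's inequality $\fint_{B'}\Mx(f\1_{4B'})^\delta\le C_\delta(\fint_{4B'}|f|)^\delta$ concludes the proof.
\end{proof}

\begin{lem}\label{lem:annealed}
Let $1<q<\infty$, and let $z$ range in a compact subset of $\mathbb C\setminus\Sigma$. Let $g$ be a random field with $\|g\|_{L^2(B_1(x))}\le G(x)$, where $G\in L^2\cap L^q$ is deterministic. Then
\[
\E\|U_zg\|_{q,2}^q\le C\|G\|_{L^q}^q ,
\]
with $C$ independent of $z$, $g$ and $G$.
\end{lem}

\begin{proof}
By compactness we may assume that $z$ lies in one of the neighbourhoods of Proposition \ref{pro:weight}. Let $H(x)$ and $G_0(x)$ be the norms of $U_zg$ and $g$ in $L^2(B_1(x))$. As the radii are bounded below, $\|U_zg\|_{q,2}\le C\|H\|_{L^q}$. A covering argument gives $H(x)^p\le C_p\int_{B_2(x)}H^p$ for $p>0$, and likewise for $G_0$. Admissible weights vary by a bounded factor on unit balls, so
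\[
\int H^2\omega^{\pm1}\le C\int G_0^2\,\omega^{\pm1}.
\]
The case $q=2$ is clear.

Let $q<2$ and $\omega=(\Mx_\ell G_0)^{2-q}$. We have $G_0\le C\ell^3\Mx_\ell G_0$. H\"older's inequality and the maximal theorem give
\[
\int H^q\le\Big(\int H^2\omega^{-1}\Big)^{q/2}\Big(\int(\Mx_\ell G_0)^q\Big)^{1-q/2}\le C\int\ell^3G_0^q\le C\int\ell^3G^q .
\]
Now take expectations.

Let $q>2$. Then $\E\|H\|_{L^q}^q\le C\|G\|_{L^2}^q<\infty$. Put $f=\ell^3H^{q-1}$ and $\delta=\frac{q-2}{q-1}$, and fix $1<p<q'$. The Fefferman--Stein inequality \cite{FS71} states that $\Mx$ is bounded on $Y=L^{q'}(\R^3;L^p(\Omega))$. By H\"older's inequality and the moment bounds for $\ell$,
\[
\|\Mx f\|_Y\le C\|f\|_Y\le C\big(\E\|H\|_{L^q}^q\big)^{1/q'}<\infty .
\]
The weight $\omega=(\Mx_\ell f)^\delta$ satisfies $\omega\ge cH^{q-2}$. Since $G$ is deterministic,
\[
\E\int H^q\le C\int G^2\,\E\omega\le C\|G\|_{L^q}^2\|\Mx f\|_Y^\delta\le C\|G\|_{L^q}^2\big(\E\|H\|_{L^q}^q\big)^{1-2/q}.
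\]
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:random}]
The circle $|1-\gamma z|=\rho$ encloses $[\lambda_-,\lambda_+]$ but not $0$. Since $ePw=0$ in $K$,
\[
A^k\1_K\Gamma g=\frac1{2\pi i}\oint(1-\gamma z)^k\,\1_KU_zg\,dz .
\]
For $g$ and $G$ as in Lemma \ref{lem:annealed}, we therefore have
\begin{equation}\label{eq:contour}
\E\big[\|A^k\1_K\Gamma g\|_{q,2}^q\big]^{1/q}\le C\rho^k\|G\|_{L^q}.
\end{equation}
Let $u\in\dot H^1_\sigma\cap\Wq_\sigma$ and $h_0=\1_Keu$. We claim that
\begin{equation}\label{eq:final}
\E\big[\|NA^nh_0\|_{L^q}^q\big]^{1/q}\le C\rho^n\|u\|_{\Wq}.
\end{equation}
For $q\ge2$ this follows from \eqref{eq:contour} with $g=eu$, and from Lemma \ref{lem:N}.

For $q<2$, take $\tau_i$ from \eqref{eq:tau} with $w=u$, and $\tilde\tau_i$ as in the proof of Lemma \ref{lem:N}. By \eqref{eq:ext}, there are $\varphi_i$ supported in $\theta B_i$ with $e\varphi_i=\Gamma\tilde\tau_i$ in $B_i$ and $\|\varphi_i\|\le C\|\tilde\tau_i\|_{L^2}$. Then
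\[
Nh_0=\1_K\Gamma g,\qquad g=\sum_i(\tilde\tau_i-e\varphi_i),\qquad\|g\|_{L^2(\theta B_i)}\le C\|eu\|_{L^q(B_i)} .
\]
So \eqref{eq:contour} applies with the deterministic function $G(x)=C\|eu\|_{L^q(B_5(x))}$. As $N$ commutes with $A$ and $\|\cdot\|_{q,q}\le\|\cdot\|_{q,2}$, we obtain \eqref{eq:final} again.

Since $|1-\gamma|<\rho$, \eqref{eq:duhamel} and \eqref{eq:final} give
\[
\E\big[\|ev_k\|_{L^q(K)}^q\big]^{1/q}\le C\rho^k\|u\|_{\Wq}.
\]
By density this holds for all $u\in\Wq_\sigma$. By \eqref{eq:Lbound}, the increments $v_{k+1}-v_k=-\gamma Lv_k$ satisfy the same bound in $\Wq$. Hence $v_k$ converges almost surely and with the asserted rate. The limit lies in $W_q$, and it solves \eqref{eq:weak} because $L$ is symmetric and vanishes on $W_{q'}$. Uniqueness follows from the duality argument of Section \ref{sec:results}, applied to a countable dense set of data in $\dot W^{1,q'}_\sigma$. Finally, $\rho_2(\gamma)<1$ in the two cases listed in the theorem, by Theorem \ref{th:threshold} and \eqref{eq:spec}.
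\end{proof}

\end{document}
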